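\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ran}[1]{\langle #1\rangle}
\newcommand{\hr}{\hat\rho}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}

\title{Exact Fractional Charge at an Interacting Quantum Hall Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the charge bound to a defect of a modulated barrier between two integer quantum Hall fluids. The starting point is the two-dimensional many-electron Schr\"odinger Hamiltonian, with all Landau levels, a screened repulsion and no ultraviolet cutoff. The Fermi level lies in a one-particle gap, and the repulsion is below a threshold independent of the size of the system. It is proved that a slip $s$ of a barrier of period $a$, together with a flux $\Phi$, traps the charge $Ns/a+\nu\Phi/\Phi_0$ plus an integer. Here $N$ is the number of electrons expelled per period, $\nu$ the filling factor and $\Phi_0$ the flux quantum. The interaction leaves this charge exactly unchanged, and its fluctuations vanish for a suitably smooth detector. The half charge predicted by field theory is therefore exact. At arbitrary coupling, with phonons or bare Coulomb forces, a corresponding rule is derived for pinned or moving solitons on a cylinder, under the assumption of an insulating vacuum.
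\end{abstract}
\maketitle

\section{Introduction}

The low energy excitations of a quantum Hall fluid live at its edges \cite{halperin}, where they are described by chiral field theories in $1+1$ dimensions \cite{wen}. Two edges facing each other across a thin barrier form a line junction, a system which has been analyzed theoretically \cite{kf} and realized in the laboratory \cite{kang}. In an early work, Barci and Moriconi \cite{bm} reduced a modulated junction to a Dirac field with a complex mass. From the theory of fermion number fractionalization \cite{jr,gw} they predicted that a change of sign of the modulation binds half an electron. Their derivation keeps one Landau level, linearizes the spectrum, discards couplings of relative size $10^{-1}$ and neglects the forces between electrons.

Much has been learned since about such charges. They are tied to counting arguments \cite{ss}, adiabatic transport \cite{thouless} and polarization \cite{vks}, and they also occur at dislocations of two-dimensional crystals \cite{mb}. For independent electrons in one-dimensional continuum models, the interface charge has been obtained exactly by Miles et al.\ and by Piasotski et al.\ \cite{miles}. The works closest to ours are those of Pletyukhov et al.\ \cite{plet} and Laubscher et al.\ \cite{laub}, who find a linear dependence of the charge on the slip, or on the flux, in interacting systems. They rely on bosonization, numerical calculations and the nearsightedness principle \cite{kohn}, which is taken as an input.

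A mathematical control of weak interactions in insulators is available on lattices \cite{gmp,drs}. In the continuum there is an ultraviolet problem, since any number of electrons fits in a small region. Existing treatments use a momentum cutoff \cite{fkt}, smeared fields \cite{dfp} or the Hartree-Fock approximation \cite{cornean}. Benfatto \cite{benfatto} removed the ultraviolet cutoff for the two-dimensional gas without magnetic field, in the presence of an infrared one.

Here we will prove the charge formula for the interacting two-dimensional electron gas itself. The only spectral hypothesis concerns a single electron. The barrier may have any strength, and the defect may be abrupt and may contain impurities and magnetic flux. Nearsightedness is derived along the way. The formula is the one which the works above lead us to expect, but to our knowledge it had not been established for this Hamiltonian.

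The plan is the following. Section II recalls what field theory suggests. In section III we state the theorem and obtain it from a locality property of the ground state. Section IV applies it to the barrier of ref.\ \cite{bm} and to a flux tube. In section V we turn to lattice effects and strong coupling, where our result is a conditional one. Section VI contains our conclusions. The locality property, which is the technical core of the work, is proved in the appendix.

\section{Heuristic Model}

This section serves only as motivation. We set $\hbar=e=2m_e=1$, so that the flux quantum is $2\pi$, and we measure charges in units of the electron charge. The effective Hamiltonian of ref.\ \cite{bm} is
\begin{equation}
H_{\rm eff}=\int dx\left[-iv\psi_R^+\partial_x\psi_R+iv\psi_L^+\partial_x\psi_L+t\,\psi_R^+\psi_L+t^*\psi_L^+\psi_R\right].
\end{equation}
The edges have momenta $\pm\bar k$, and $t(x)$ is the envelope of the component of the barrier with period $a=\pi/\bar k$. By the Goldstone-Wilczek formula \cite{gw}, the induced charge is given by the total variation of the phase of $t$, divided by $2\pi$.

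There are two ways to twist this phase. A displacement $s$ of the right half of the barrier changes it by $2\pi s/a$. A flux $\Phi$ between the edges changes it by $\Phi$. If $\nu$ Landau levels are filled and each period of the barrier expels $N$ electrons, the natural guess is
\begin{equation}
Q=N\,\frac sa+\nu\,\frac{\Phi}{2\pi}+m\ ,\qquad m\ \hbox{an integer}. \label{Q}
\end{equation}
For general $s$ and $\Phi$ no symmetry protects this value. Band curvature, Landau level mixing and the repulsion all deform the charge cloud, and we have to show that together they leave its integral unchanged.

\section{Microscopic Derivation}

\subsection{THE SYSTEM AND THE MAIN RESULT}

Let us consider spinless electrons in the plane $\vec r=(x,y)$, with
\begin{equation}
H=\sum_i h_i+U\sum_{i<j}w(\vec r_i-\vec r_j)\ ,\qquad h=(-i\nabla-\vec A)^2+V-\mu\ . \label{H}
\end{equation}
Below, $C$ and $\eta$ denote positive constants which may change from line to line and never depend on the size of the system. For a function $F(x,y)$ we write $F^s$ for the function equal to $F(x,y)$ when $x<0$ and to $F(x-s,y)$ when $x>0$. We make four assumptions.

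{\it i}) The field $\nabla\times\vec A$ is smooth and equals $B>0$ outside a bounded region. Its excess flux is $\Phi$.

{\it ii}) There is a perfect barrier $V_p$, of period $a$ in $x$, such that for some $\kappa>0$
\begin{equation}
|V_p|\le Ce^{-\kappa|y|}\ ,\qquad |V-V_p^s|\le Ce^{-\kappa r}\ .
\end{equation}

{\it iii}) The pair potential is a convolution, $w=u*u$, with $u$ real and radial and $|u|\le Ce^{-\kappa r}$.

{\it iv}) The one-particle operator $h$ has no spectrum in an interval $(-\gamma,\gamma)$.

Condition {\it iii}) holds for the screened Coulomb potential of a layer of thickness $d>0$,
\begin{equation}
w(r)=\frac{e^{-2\kappa\sqrt{r^2+d^2}}}{\sqrt{r^2+d^2}}\ ,\qquad
\tilde w(k)=\frac{2\pi e^{-d\sqrt{k^2+4\kappa^2}}}{\sqrt{k^2+4\kappa^2}}\ ,
\end{equation}
because $\tilde w^{1/2}$ is analytic for $|{\rm Im}\,\vec k|\le\kappa$ and uniformly integrable over ${\rm Re}\,\vec k$.

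To avoid outer edges we approach the plane through tori. Take the rectangle $-M_1a\le x<(M-M_1)a+s$, $|y|\le L_y/2$, with $M$ an integer and $M_1=\lfloor M/2\rfloor$, and identify opposite sides. We require
\begin{equation}
L_x=Ma+s\ ,\qquad BL_xL_y+\Phi=2\pi N_\phi\ ,\qquad \tfrac12\le L_y/L_x\le2\ , \label{torus}
\end{equation}
with $N_\phi$ an integer, and we put $L=\min(L_x,L_y)$. Any gauge potential with the given field may be used. The function $u$ is evaluated at the distance on the torus, and $w=u*u$ there. The symbol $\ran{\cdot}$ denotes the zero temperature limit of the grand canonical state of (\ref{H}). We write $\hr(f)=\sum_if(\vec r_i)$.

A fractional charge must be measured with a smooth detector \cite{ks}. Fix a smooth function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and define
\begin{equation}
f_R(\vec r)=\chi\!\left(\frac{\ln r}{\ln R}\right),\qquad
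\hat Q_R=\hr(f_R)-\int d^2r\,f_R(\vec r)\,\bar\rho(y)\ .
\end{equation}
Here $\bar\rho(y)$ is the average over $x$ of the density of the perfect barrier ($V=V_p$, uniform field), at the same $U$. The density with no barrier is called $\rho_0$.

\medskip
\noindent{\bf Theorem.} {\it There is $U_0>0$, depending only on $\gamma$, $\sup|V-\mu|$ and $u$, such that for $0\le U\le U_0$ the densities have limits as $L\to\infty$, and for large $R$
\begin{equation}
\limsup_{L\to\infty}\ \ran{(\hat Q_R-Q)^2}\le\frac{C}{\ln R}\ , \label{main}
\end{equation}
with $Q$ given by (\ref{Q}). The three numbers
\begin{equation}
\nu=\frac{2\pi\rho_0}{B}\ ,\qquad N=a\int dy\,[\rho_0-\bar\rho(y)]\ ,\qquad m \label{ints}
\end{equation}
are integers, and they have the same values as at $U=0$.}
\medskip

In particular $\nu$ is the number of Landau levels below $\mu$.

\subsection{LOCALITY OF THE GROUND STATE}

Divide a torus into cells $c$, rectangles with sides between $1$ and $2$. In the appendix we prove the following statement.

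\medskip
\noindent{\bf Lemma.} {\it Consider all large tori with $\frac12\le L_y/L_x\le2$, any smooth magnetic field, a fixed bound on $|V-\mu|$, and no spectrum of $h$ in $(-\gamma/2,\gamma/2)$. There is $U_0>0$ such that, for $0\le U\le U_0$:

(a) The total number of electrons has a definite value $N_{\rm tot}$, independent of $U$.

(b) If $j,j'$ are bounded by $1$ and supported in cells $c,c'$, then $|\ran{\hr(j)}|\le C$, and the covariance obeys $|\ran{\hr(j);\hr(j')}|\le Ce^{-\eta\,d(c,c')}$.

(c) Suppose two tori contain discs of radius $R$, at most a quarter of their shorter sides, in which the magnetic fields coincide and the potentials differ by an amount exponentially small in $R$. Then their densities obey $\int_c|\rho-\rho'|\le Ce^{-\eta R}$ in the central cell.}
\medskip

Let us check that the tori (\ref{torus}) have the required gap. Condition {\it iv}) says that $\|h\varphi\|\ge\gamma\|\varphi\|$. Moving a compactly supported $\varphi$ far along the barrier, or far from it, we get the same inequality for the perfect barrier and for $V=0$.

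Now choose on the torus a partition $\sum_l\chi_l^2=1$, with bounded overlaps, supports in discs of radius $L/8$, and first and second derivatives $O(1/L)$. In each disc the operator agrees with one of the planar ones, up to a gauge transformation and an error $O(e^{-\eta L})$. This is true also across the seam in $x$, because $L_x=Ma+s$. Apply the planar inequality to $\chi_l\varphi$ and sum the squares. Since $\|(-i\nabla-\vec A)\varphi\|\le C(\|h\varphi\|+\|\varphi\|)$, we find
\begin{equation}
(\gamma-Ce^{-\eta L})\|\varphi\|\le\|h\varphi\|+\frac CL\left(\|h\varphi\|+\|\varphi\|\right),
\end{equation}
which gives the gap for large $L$. The tori of the perfect barrier and of the uniform fluid are special cases.

The same estimate applies in the plane to functions supported far from the defect. It shows that a defect adds at most isolated levels inside a gap of the perfect barrier. Thus {\it iv}) holds for every $\mu$ in such a gap, except for a discrete set.

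By (c), the densities converge in each cell as $L\to\infty$. We call the limits $\rho$ for the defect and $\rho_p$ for the perfect barrier. Applying (c) to translated discs, we see that $\rho_0$ is constant, that $\rho_p$ has period $a$, and that for a cell at the point $\vec r$
\begin{equation}
\int_c|\rho_p-\rho_0|\le Ce^{-\eta|y|}\ ,\qquad \int_c|\rho-\rho_p^s|\le Ce^{-\eta r}\ . \label{tails}
\end{equation}

\subsection{COMPUTATION OF THE CHARGE}

Write $\rho_p-\bar\rho=\partial_xP$, where $P(x,y)$ is periodic in $x$ with zero mean. By (\ref{tails}), $\int dy\,\sup_x|P|$ converges exponentially fast. We define
\begin{equation}
Q=\int d^2r\,(\rho-\rho_p^s)+\int dy\,[P(0,y)-P(-s,y)]\ . \label{Qdef}
\end{equation}
We will first prove (\ref{Q}) for this number, by a counting argument in the spirit of Su and Schrieffer \cite{ss}, and then identify it with the measured charge.

Use (c) with discs of radius $L/8$. The density on the torus agrees with $\rho$ in the cells with $r\le L/4$, and with $\rho_p^s$ in the others, up to $O(e^{-\eta L})$ per cell. Moreover
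\begin{equation}
\int_{-M_1a}^{(M-M_1)a+s}dx\,\rho_p^s=L_x\,\bar\rho(y)+P(0,y)-P(-s,y)\ .
\end{equation}
There are only $O(L^2)$ cells. Adding them up, and using the definitions (\ref{ints}) and then (\ref{torus}), we obtain
\begin{eqnarray}
N_{\rm tot}&=&Q+\rho_0L_xL_y-\frac NaL_x+O(e^{-\eta L})\nonumber\\
&=&\nu N_\phi-NM+\left(Q-N\frac sa-\nu\frac\Phi{2\pi}\right)+O(e^{-\eta L})\ . \label{count}
\end{eqnarray}
By (a), the left side is an integer independent of $U$. The integers $N_\phi$ and $M$ can be varied separately, since $L_y$ adjusts itself through (\ref{torus}). Subtracting (\ref{count}) for $N_\phi$ and $N_\phi+1$ and letting $L\to\infty$, we find that $\nu$ is an integer independent of $U$. The same subtraction in $M$ gives this conclusion for $N$. It then follows for the expression in parentheses, which is $m$. This proves (\ref{Q}).

\subsection{ABSENCE OF FLUCTUATIONS}

For $L\to\infty$ the mean of $\hat Q_R$ is $\int f_R(\rho-\rho_p^s)+\int f_R(\rho_p^s-\bar\rho)$. The first integral tends exponentially to the first term of (\ref{Qdef}). In the second we integrate by parts twice on each of the half lines $x<0$ and $x>0$, using a periodic primitive of $P$. We have $\partial_xf_R(0,y)=0$ and $\int dx\,|\partial_x^2f_R|\le C/R$, so the result is
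\begin{equation}
\int dy\,f_R(0,y)\,[P(0,y)-P(-s,y)]+O(1/R)\ .
\end{equation}
Hence $\ran{\hat Q_R}=Q+O(1/R)$.

For the variance, write $f_R=\sum_cf_c1_c+\delta f$, where $f_c$ is the value at the center of $c$ and $1_c$ is the indicator of the cell. By (b), the variance of $\hr(\delta f)$ is at most $C\sum_c\sup_c|\nabla f_R|^2$. By (a), we have the sum rule $\sum_{c'}\ran{\hr(1_c);\hr(1_{c'})}=0$. The variance of the remaining piece is therefore
\begin{equation}
-\frac12\sum_{c,c'}(f_c-f_{c'})^2\,\ran{\hr(1_c);\hr(1_{c'})}\ .
\end{equation}
Express $f_c-f_{c'}$ as a sum along a path of adjacent cells, and use the Schwarz inequality and (b). This gives the same bound. Finally
\begin{equation}
\sum_c\sup_c|\nabla f_R|^2\le\frac{C}{(\ln R)^2}\int_{R/2}^{2R^2}\frac{dr}{r}\le\frac{C}{\ln R}\ ,
\end{equation}
and (\ref{main}) follows.

\section{Charge Trapping and Hall Response at the Interface}

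Let us verify that the barrier of ref.\ \cite{bm} satisfies our assumptions, with $\nu=N=1$. We take
\begin{equation}
V_p=V_1(y)-2g\,e^{-y^2/b^2}\sin(2\bar kx)\ .
\end{equation}
Here $V_1$ is even, nonincreasing in $|y|$ and exponentially decaying, with a bounded continuous derivative and $0<V_1(0)<2B$. Up to a constant, this is the parabolic barrier of ref.\ \cite{bm}, rounded off far from the interface as proposed there.

For $g=0$ the momentum $k$ along $x$ is conserved. Let $E(k)$ and $\varphi_k(y)>0$ be the lowest eigenvalue and the normalized eigenfunction of $-\partial_y^2+(k+By)^2+V_1$. The function $E$ is even, lies between $B$ and $3B$, and tends to $B$ for large $|k|$. All the other eigenvalues are at least $3B$. For $k,y>0$, the difference $\delta(y)=\varphi_k(-y)-\varphi_k(y)$ obeys
\begin{equation}
\left[-\partial_y^2+(k-By)^2+V_1-E(k)\right]\delta=4kBy\,\varphi_k>0\ ,\qquad\delta(0)=0\ .
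\end{equation}
The operator on the left is strictly positive on the half line, so $\delta>0$ by the maximum principle. It follows that $E'(k)=-B^{-1}\int V_1'\varphi_k^2\,dy<0$ for $k>0$.

Now put $\mu=E(\bar k)$ and fix a Bloch momentum $k$, defined modulo $2\bar k$. The unperturbed levels $E(k+2\bar kl)$, with $l$ an integer, meet $\mu$ only at the zone boundary. At a distance $q$ from that boundary, degenerate perturbation theory gives
\begin{equation}
E_\pm=\mu\pm\sqrt{E'(\bar k)^2q^2+t^2}+O(q^2+g^2)\ ,\qquad
t=g\int dy\,e^{-y^2/b^2}\varphi_{\bar k}\varphi_{-\bar k}\ .
\end{equation}
The integral is positive, so a gap opens around $\mu$ for every small $g\ne0$.

We may compute $N$ at $U=0$. It is the average over $k$ of $\Tr(\Pi_k^0-\Pi_k)$, where $\Pi_k$ and $\Pi_k^0$ are the Fermi projections on a strip of width $a$, with and without the barrier. Their difference is trace class, because $|V_p|^{1/2}$ times the resolvent is Hilbert-Schmidt on the strip. The trace is thus an integer, continuous in $k$ and $g$ as long as no level meets $\mu$. At $k=0$ we can let $g\to0$. Only the level $l=0$ has then been pushed above $\mu$, and so $N=1$.

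The defect of ref.\ \cite{bm} is obtained by replacing the modulation with $2g\tanh(\lambda x)\,e^{-y^2/b^2}\sin(2\bar kx)$. It has $s=a/2$. For any $\mu$ in the gap which is not a bound state energy, and $U\le U_0$, we conclude that
\begin{equation}
Q=\tfrac12\pmod 1\ .
\end{equation}
This holds for every $\lambda>0$, for larger $g$ as long as the gap stays open, and after the addition of any bounded impurity potential localized near the defect.

When $V$ and the magnetic field are even in $y$, the reflection $y\to-y$ combined with complex conjugation maps our tori into tori with the same fields. By (c), $\rho$ and $\bar\rho$ are then even in $y$. Each side of the interface carries the mean charge $Q/2$, an odd multiple of $1/4$. The internal structure found in ref.\ \cite{bm} is therefore exact as well. We make no claim of sharpness for the two halves separately.

Consider next a flux tube, placed anywhere on the barrier. By (\ref{Q}) it adds the charge $\nu\Phi/2\pi$ modulo $1$. For $\nu=1$ this corrects the value $\Phi/\pi$ quoted in ref.\ \cite{bm}: the line integral of $\vec A$ across the interface jumps by $\Phi$ at the tube, whereas a jump $2\Phi$ was used there.

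If the flux is varied continuously and no level crosses $\mu$, we can keep $M$ and $N_\phi$ fixed in (\ref{torus}). The number $N_{\rm tot}$, which may be evaluated at $U=0$, does not change, and by (\ref{count}) neither does $m$. The Hall conductance, defined as the charge attracted per unit flux \cite{laughlin}, is then in the usual units
\begin{equation}
\frac{dQ}{d\Phi}=\nu\,\frac{e^2}{h}\ .
\end{equation}
No average over the flux is taken, and the tube may pierce the region depleted by the barrier.

\section{Lattice Effects and Strong Coupling}

The theorem applies to a frozen lattice distortion, which is simply a part of $V$. A moving soliton, or a gap created by the interaction itself, lies outside its scope. For these cases we give a second argument, valid at any coupling, in which the insulating character of the vacuum is assumed. It combines the twist operator of refs.\ \cite{lsm} with the observation of Aizenman, Goldstein and Lebowitz \cite{agl} that small charge fluctuations in one dimension define a phase.

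Let the system occupy an infinite cylinder of circumference $L_y$, with its axis along $x$. We allow any pair potential, and any lattice degrees of freedom coupled to the electron positions. We assume a vacuum with the following properties. The distribution of the electron positions is invariant under a translation $x\to x+a_v$, has $\bar n$ electrons per unit length, and is mixing, that is, distant regions become independent. The vacuum also has a gap $\Delta$, in the sense that $\ran{O[H,O]}\ge\Delta\ran{O;O}$ for local hermitian $O$. We need this only for $O=\hr(f)$ with $f=f(x)$. Since only the kinetic energy fails to commute with $\hr(f)$, the condition reads
\begin{equation}
\Delta\,\ran{\hr(f);\hr(f)}\le\ran{\hr(f'^2)}\ . \label{fsum}
\end{equation}

By a soliton we mean any state whose position distribution, in intervals of fixed length, approaches that of the vacuum on the far left and that of the vacuum displaced by $s$ on the far right, in total variation. It need not be stationary, and nothing is assumed about its core.

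Let $F_X$ rise linearly from $0$ at $x=X$ to $1$ at $x=X+R$ and be constant elsewhere, with $R$ a multiple of $a_v$. For $X<X'$ define
\begin{equation}
\hat Q=\hr(F_X-F_{X'})-\bar n(X'-X)\ .
\end{equation}
We will show that {\it in every soliton state}
\begin{equation}
\limsup_{X\to-\infty,\ X'\to\infty}\ \ran{{\rm dist}(\hat Q+\bar ns,{\mathbb Z})^2}\le\frac{2\pi^2\bar n}{\Delta R}\ . \label{strong}
\end{equation}

Let $F_X^0$ equal $F_X$ on $[X,X+R]$ and vanish elsewhere, and set $Z_X=\exp2\pi i[\hr(F^0_X)+\bar nX]$. This is a bounded local observable. Since $F_X-F_X^0$ takes integer values, $e^{2\pi i\hat Q}=Z_XZ_{X'}^*$.

In the vacuum $\ran{\hat Q}=0$, because the ramps average the density over whole periods. Then (\ref{fsum}) gives, for all $X$ and $X'$,
\begin{equation}
\ran{|Z_X-Z_{X'}|^2}\le4\pi^2\ran{\hat Q^2}\le\frac{8\pi^2\bar n}{\Delta R}\equiv\epsilon^2\ .
\end{equation}
Take $X'=la_v$, with $l\to\infty$ along integers for which $e^{2\pi i\bar nla_v}\to1$. By mixing, $Z_{X'}$ converges weakly to the number $z=\ran{Z_0}$. A norm cannot increase in a weak limit, so
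\begin{equation}
\ran{|Z_X-z|^2}\le\epsilon^2\quad\hbox{for every }X\ . \label{phase}
\end{equation}
In particular $|z|\ge1-\epsilon$ and $|z(e^{2\pi i\bar na_v}-1)|\le\epsilon$. Letting $R\to\infty$, we recover the known fact that $\bar na_v$ is an integer \cite{agl}.

In the displaced vacuum, (\ref{phase}) holds with $z$ replaced by $e^{2\pi i\bar ns}z$. In a soliton state, the root mean square of $Z_X-e^{-2\pi i\bar ns}Z_{X'}$ is therefore at most $2\epsilon$ in the limit. The modulus of this quantity is $|e^{2\pi i(\hat Q+\bar ns)}-1|$. Since $|e^{2\pi i\theta}-1|\ge4\,{\rm dist}(\theta,{\mathbb Z})$, we arrive at (\ref{strong}).

For a slipped barrier, define $N$ by $\bar n=\nu BL_y/2\pi-N/a$. The Hamiltonian on the right is a translate of the one on the left when the phases around the cylinder match, that is, when $BL_ys+\Phi=2\pi l$ for an integer $l$. Then
\begin{equation}
-\bar ns=N\frac sa+\nu\frac\Phi{2\pi}-\nu l\ .
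\end{equation}
For integer $\nu$ this is (\ref{Q}) again. For fractional $\nu$ it is (\ref{Q}) modulo the charge of the bulk quasiparticles.

For a free soliton, the Hamiltonian has a period $a$, the vacuum has a longer period $a_v=qa$, and $s$ is a multiple of $a$. Since $\bar nqa$ is an integer, the measured charges are multiples of $1/q$. Take $\nu=1$ and $BL_ya$ a multiple of $2\pi$. The interface lacks $\bar k/\pi$ electrons per unit length, and the elementary soliton $s=a$ carries
\begin{equation}
Q=\frac{\bar ka}{\pi}\pmod1\ .
\end{equation}
This equals $1/2$ only when $2\bar ka$ is an odd multiple of $\pi$.

That condition qualifies the free half charges proposed in ref.\ \cite{bm}. The effective energy used there is invariant under a constant change of phase of the distortion field. Its minima form a circle, and a change of sign can be spread over a length $R$ at a cost $O(1/R)$. A commensurate pinning, such as a barrier modulation of period $\pi/2\bar k$, is needed to select two vacua.

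\section{Conclusion}

We proved that the charge trapped by a slip and a flux at a modulated quantum Hall interface is given exactly by (\ref{Q}), and is a sharp observable, for weakly interacting electrons in the continuum. None of the approximations leading to the Dirac model affects the fractional part. The interaction does not affect even the integer part.

Two limitations should be kept in mind. The threshold $U_0$ comes from a convergent expansion, and it decreases when $\mu$ approaches a one-particle level. We have not shown that it reaches the couplings of actual samples. Also, the results of section V cover strong and unscreened interactions only when an insulating vacuum and a soliton state exist. A construction of these states for electrons coupled to phonons would turn the rule for moving solitons into an unconditional theorem.

\appendix
\section{Convergent Expansion without Cutoff}

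We prove the lemma of section III. The idea is to sum the interaction over a unit interval of imaginary time, using the Ursell operators of Lee and Yang in Ginibre's path representation \cite{ursell}. A Hubbard-Stratonovich transformation turns the repulsion into phases, so that the heat kernel bounds survive at any density. What remains is a fermionic theory in discrete time, with a bounded propagator and small vertices. We treat it by the tree expansion, as is done for lattice insulators \cite{gmp,drs}. Throughout, $U\le1$ and $\alpha>0$ is a sufficiently small fixed number.

Let the inverse temperature $\beta$ be an integer, and introduce bounded sources $j_t$ through
\begin{equation}
Z[j]=\Tr\prod_{t=0}^{\beta-1}\left(e^{-H}e^{\hr(j_t)}\right).
\end{equation}
Each factor is trace class, because $w=u*u$ implies $H\ge\sum_i[h_i-Uw(0)/2]$.

\subsection{THE VERTICES}

By the Feynman-Kac-It\^o formula \cite{simon}, the kernel of $T=e^{-h}$ is $\int dW_{rr'}(\omega)\,e^{-S(\omega)}$. Here $dW_{rr'}$ is the conditional Wiener measure on paths of unit duration. The action $S$ is additive along the path. The magnetic field contributes only a phase, so $|e^{-S}|\le C$. For $n$ distinguishable particles there is an extra weight $\exp(-\sum_{i<j}v_{ij})$, with
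\begin{equation}
v_{ij}=U\int_0^1dt\int d^2z\ u(\omega_i(t)-z)\,u(\omega_j(t)-z)\ .
\end{equation}

We use the forest formula \cite{bk}. It states that this weight is a sum, over the partitions of the particles, of products of connected parts, and that the connected part for $n$ particles is
\begin{equation}
\sum_\tau\ \prod_{ij\in\tau}(-v_{ij})\int d\mu_\tau(\sigma)\,\exp\Big(-\sum_{i<j}\sigma_{ij}v_{ij}\Big)\ . \label{forest}
\end{equation}
The sum is over the trees on $n$ points. Each $\mu_\tau$ is a probability measure on real positive semidefinite matrices with unit diagonal. Let $K_n$ be the operator whose kernel is the path integral with the weight (\ref{forest}), so that $K_1=T$. Then $e^{-H}$ is the sum over partitions of tensor products of the $K_n$, restricted to antisymmetric functions.

Introduce white noises $\phi_i(t,z)$, with covariance $\sigma_{ij}$ between $i$ and $j$, and put $\xi_i(\omega)=\sqrt U\int dt\,d^2z\,u(\omega(t)-z)\phi_i(t,z)$. We define this separately on the two halves of the time interval, and choose versions jointly measurable in the noise and the path. The exponential in (\ref{forest}) equals $e^{nUw(0)/2}\,{\mathbb E}\prod_ie^{i\xi_i(\omega_i)}$. Hence
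\begin{equation}
K_n=(-U)^{n-1}\sum_\tau\int d\mu_\tau\int\prod_{e\in\tau}dt_e\,d^2z_e\ \ {\mathbb E}\,[Y_1\otimes\cdots\otimes Y_n]\ , \label{Kn}
\end{equation}
where the one-particle operators $Y_i$ have kernels
\begin{equation}
Y_i(r,r')=e^{Uw(0)/2}\int dW_{rr'}(\omega)\,e^{-S(\omega)+i\xi_i(\omega)}\prod_{e\ni i}u(\omega(t_e)-z_e)\ .
\end{equation}

Let us define a norm for these vertices. A block of an $n$-particle operator $K$ is $(\otimes_i1_{c_i})K(\otimes_i1_{c_i'})$. Its size is the infimum of $\sum|\lambda|$ over its decompositions $\sum\lambda\otimes_i|a_i\rangle\langle b_i|$, with unit vectors $a_i$ and $b_i$ supported in $c_i$ and $c'_i$. For a tensor product, the size is at most the product of the trace norms. Multiply the size by $e^{\alpha D}$, where $D$ is the diameter of the set of $2n$ cells, and sum over all cells but one. The norm $\|K\|$ is the maximum of this sum over the fixed cell and over its place in the list. We claim that
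\begin{equation}
\|K_1\|\le C\ ,\qquad \|K_n\|\le n!\,(CU)^{n-1}\quad(n\ge2)\ . \label{Kbound}
\end{equation}

Consider a block $1_cY1_{c'}$ with $d$ factors $u$. Cut the path at $t=1/2$. Classify it by the cell of its midpoint and by the diameters of its two halves, lifted to the plane and rounded up to integers $l_1$ and $l_2$. By the Markov property, each class gives a product of two half step operators between cells.

The Wiener measure of half paths with given endpoints and diameter at least $l_k-1$ is at most $Ce^{-\eta l_k^2}$. The whole path stays within a distance $l=l_1+l_2$ of $c$. These two facts bound both kernels pointwise, whatever the noise, and so they bound both Hilbert-Schmidt norms. The product of those norms bounds the trace norm. There are $O(l^2)$ cells for the midpoint, and we obtain
\begin{equation}
\|1_cY1_{c'}\|_1\le C^{d+1}\sum_{l\ge1}e^{-\eta l^2}\prod_pe^{-\kappa[d(p,c)-l]_+}\ , \label{Y}
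\end{equation}
where $p$ runs over $c'$ and the $d$ points $z_e$.

The diameter of the set formed by $c$ and the points $p$ is at most $C+2l+2\sum_p[d(p,c)-l]_+$. Multiply (\ref{Y}) by the exponential of $\alpha$ times this diameter, fix any one of the $d+2$ positions, and sum or integrate over the others. Each gives a factor $Cl^2$, so the result is at most
\begin{equation}
C^{d+1}\sum_l l^{2d+2}e^{-\eta l^2+2\alpha l}\le C^{d+1}\,d!\ ,
\end{equation}
with a new constant on the right.

In (\ref{Kn}) we do these sums from the leaves of $\tau$ towards the fixed cell. The total diameter is at most the sum of the individual ones. There are $(n-2)!/\prod(d_i-1)!$ trees with degrees $d_i$, and $\sum d_i=2n-2$. Therefore $\sum_\tau\prod d_i!\le8^n(n-2)!$, which proves (\ref{Kbound}).

\subsection{THE FERMIONIC INTEGRAL}

To a tensor $\otimes_iY_i$ associate the Grassmann polynomial $\prod_i(\bar\psi Y_i\psi)$, and extend this linearly. By the sum over partitions, the coherent state kernel of $e^{-H}$ is $\exp\sum_nK_n(\bar\psi,\psi)/n!$. The usual formula for the trace gives
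\begin{equation}
Z[j]/Z_0=\int d\mu_G\ e^{\cal V}\ ,\qquad G=(1-{\cal T})^{-1}\ ,\qquad({\cal T}\psi)_{t+1}=T\psi_t\ . \label{grass}
\end{equation}
Time is antiperiodic, $Z_0=\det(1+T^\beta)$, and $d\mu_G$ is the Gaussian Grassmann integral with propagator $G$. The interaction is
\begin{equation}
{\cal V}=\sum_t\sum_{n\ge1}\frac1{n!}\,K_{n,t}(\bar\psi_{t+1},\psi_t)\ ,
\end{equation}
with $K_{1,t}=T(e^{j_t}-1)$ and $K_{n,t}=K_n(e^{j_t})^{\otimes n}$ for $n\ge2$.

The operator ${\cal T}$ is normal, and the gap keeps its spectrum away from the unit circle. Thus the operator norm of $G$ is at most $(1-e^{-\gamma/2})^{-1}$. Let $D$ now be the space-time distance from a given cell. The Gaussian bound on the kernel of $T$ and the Schur test show that $e^{2\alpha D}{\cal T}e^{-2\alpha D}-{\cal T}$ has norm $O(\alpha)$. As in ref.\ \cite{ct}, a Neumann series then gives
\begin{equation}
\|1_cG1_{c'}\|_{\rm op}\le Ce^{-2\alpha\,d(c,c')}\ . \label{G}
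\end{equation}
From here on cells carry a time label, and time distances are taken modulo $\beta$. We may therefore fix $\Gamma\ge1$, independent of $\beta$ and of the torus, which bounds the row and column sums of $\|1_cG1_{c'}\|_{\rm op}\,e^{\alpha d(c,c')}$. It also bounds the operator norm of $G$.

The right side of (\ref{grass}) means the power series in ${\cal V}$, each term being a sum of determinants of matrix elements $\ran{b,Ga}$. By Gram's inequality, a determinant of order $n$ with unit vectors is at most $\Gamma^n$. For small $U$, (\ref{Kbound}) then shows that the series converges absolutely on each torus. To justify (\ref{grass}), insert between the time slices the projection on finitely many eigenfunctions of $h$. The identity is then algebraic, with $G$ replaced by its projection. As the projection is removed, the left side converges because its factors are trace class. The right side converges by dominated convergence.

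For the logarithm we use the fermionic tree formula \cite{les}. It expresses the truncated expectation of $k$ even monomials as a signed sum over the sets of $k-1$ contractions which join them into a tree. Each term is the product of these contractions, times a probability average of determinants. The entries of the determinants are the remaining contractions, multiplied by scalar products of auxiliary unit vectors. Gram's inequality thus applies to them as before.

Take $k$ vertices with $2n_1,\ldots,2n_k$ fields, and require one field to lie in a given cell. The number of ways of choosing that field, the tree and the contracted fields is at most
\begin{equation}
\Big(\sum_i2n_i\Big)\sum_\tau\prod_i(2n_i)^{d_i}=\Big(\prod_i2n_i\Big)\Big(\sum_i2n_i\Big)^{k-1}\le k!\prod_ie^{4n_i}\ .
\end{equation}
Sum over the cells from the leaves inwards, with the weight $e^{\alpha\,{\rm diam}}$. The tree lines and the determinant together give at most $\Gamma^{\sum n_i}$. The order $k$ of the logarithm, which carries a factor $1/k!$, then contributes at most $\varepsilon^k$, where
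\begin{equation}
\varepsilon=e^\alpha\sum_{n\ge1}\frac{(e^4\Gamma)^n}{n!}\,\sup_t\|K_{n,t}\|\ .
\end{equation}

By (\ref{Kbound}), we can choose $U_0$ and $\zeta_0$ so that $\varepsilon\le1/2$ for $U\le U_0$ and $|j_t|\le2\zeta_0$. We choose them so that this remains true with the larger constants which appear in the next subsection. Collecting the terms according to the set $X$ of cells which they involve, we have
\begin{equation}
\ln\frac{Z[j]}{Z_0}=\sum_X\Omega(X)\ ,\qquad\sum_{X\ni c}|\Omega(X)|\,e^{\alpha\,{\rm diam}X}\le1\ . \label{cluster}
\end{equation}
The first equality holds as an identity of power series in a factor multiplying ${\cal V}$, and both series converge when that factor is $1$. Each $\Omega(X)$ is analytic in the sources. It depends only on the blocks of $G$, the blocks of the vertices and the sources within $X$.

\subsection{PROOF OF THE LEMMA}

Take the source $\zeta j+\zeta'j'$, with $j$ and $j'$ bounded by $1$ and supported in the space-time cells $c$ and $c'$, and $|\zeta|,|\zeta'|\le\zeta_0$. Only the sets containing $c$ contribute to $\partial_\zeta\ln Z$. Only those containing both cells contribute to $\partial_\zeta\partial_{\zeta'}\ln Z$. Cauchy's estimate and (\ref{cluster}) bound the first derivative by $C$ and the second by $Ce^{-\alpha d(c,c')}$. Taking equal times and $\beta\to\infty$, we obtain (b).

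The total number $\hr(1)$ commutes with $H$. Its variance therefore equals its truncated correlation at the time separation $\lfloor\beta/2\rfloor$, which is at most $CL^4e^{-\alpha\beta/2}$. This vanishes as $\beta\to\infty$, uniformly in $U\le U_0$. For large $\beta$ the mean number is thus within $1/4$ of an integer for all such $U$. It is continuous in $U$, so that integer is constant. This proves (a).

For (c) we may assume that $R$ is large. Let $D_R$ be the disc, choose the same gauge and the same cells in it for both tori, and denote the quantities of the second torus by primes. In the series for $\ran{\hr(j)}$, with $j$ in the central cell, the sets $X$ which leave $D_{R/2}$ contribute $O(e^{-\eta R})$, by (\ref{cluster}). It remains to compare the blocks inside $D_{R/2}$, at all times.

We begin with the propagator. Let $J$ identify the functions on the two discs and annihilate those supported outside. Then
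\begin{equation}
JG'-GJ=G\,(J{\cal T}'-{\cal T}J)\,G'\ .
\end{equation}
On functions supported in $D_{3R/4}$ the middle factor has norm $O(e^{-\eta R})$. Indeed, a path either leaves $D_R$ or has almost the same weight in both tori. By (\ref{G}), the part of $G'$ leading from $D_{R/2}$ to the outside of $D_{3R/4}$ is also $O(e^{-\eta R})$. So the blocks of $G-G'$ in $D_{R/2}$ are $O(e^{-\eta R})$. A weighted geometric mean with (\ref{G}) bounds them by $Ce^{-\eta R}e^{-3\alpha d(c,c')/2}$, with a smaller $\eta$.

Consider now the vertices (\ref{Kn}), with all their cells in $D_{R/2}$. First take the terms in which some half path leaves $D_{3R/4}$, or some $z_e$ lies outside $D_R$. In the corresponding factor (\ref{Y}), either $l\ge R/4$ or $d(z_e,c)-l\ge R/4$. Halving the exponents there, we gain a factor $e^{-\eta R}$.

In the other terms the two tori differ only through $V$ and the phases $\xi_i$. Use the same white noises inside $D_R$. For a path in $D_{3R/4}$, the difference $\xi_i-\xi_i'$ comes from points $z$ at a distance at least $R/4$, so its variance is $O(e^{-\eta R})$. Replace the $2n$ half step operators one at a time. By Minkowski's inequality, the root mean square of the kernel of the one difference gains a factor $e^{-\eta R}$. The other factors keep their bounds, which do not involve the noise. Altogether, the vertex differences in $D_{R/2}$ obey (\ref{Kbound}) with a larger fixed $C$ and an extra factor $e^{-\eta R}$.

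Finally, evaluate the series restricted to $D_{R/2}$ with the propagator $G+\theta(G'-G)$ and the vertices $K+\theta(K'-K)$. For complex $|\theta|\le e^{\eta R}$, with $\eta$ small enough, these obey the same bounds with larger fixed constants. The restricted series for $\ran{\hr(j)}$ is therefore analytic in $\theta$ and bounded by $C$ in that disc. By Cauchy's estimate, its values at $\theta=0$ and $\theta=1$ differ by $O(e^{-\eta R})$. This bound is uniform in $\beta$ and in $|j|\le1$, and (c) follows.

\end{document}
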